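\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{array,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lap}{\Delta_\Sigma}
\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}

\title{A Short Proof of Cubic-Root Gaussian Approximation\\ under Unrestricted Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{GZ} proved that the maximum of a sum of $n$ independent vectors in $\R^d$ admits a Gaussian approximation at rate $n^{-1/3}$, up to logarithms, whatever the covariance matrix. We give a short proof of their theorem. With subexponential scale $B_n$ and marginal variances at least $b^2$, the argument yields the stronger bound
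\[
\frac{CB_n}{b\sqrt n}\{\log(2dn)\}^{5/2}\log(2n).
\]
Bounds at least this good are already known, so the contribution is the proof. It has one interpolation path, no polyhedral geometry and no induction. The main step replaces all Gaussian surface estimates by the convexity of $\sigma\mapsto\E M(x+\sigma G)$, where $M$ is the log-sum-exp function and $G$ is Gaussian. The only result quoted without proof is Pr\'ekopa's theorem on log-concave marginals.
\end{abstract}

\section{Introduction and Main Results}\label{sec:intro}

Consider independent mean-zero random vectors $X_1,\ldots,X_n$ in $\R^d$ that satisfy the following two conditions.

\begin{assumption}[Exponential moment]\label{as:tail}
For some $B_n>0$, $\E\exp(|X_{ij}|/B_n)\le2$ for all $i\le n$ and $j\le d$.
\end{assumption}

\begin{assumption}[Marginal variances]\label{as:var}
For some $b>0$, $\sigma_j^2:=n^{-1}\sum_{i=1}^n\E X_{ij}^2\ge b^2$ for all $j\le d$.
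\end{assumption}

Put $\Sigma_n=n^{-1}\sum_i\E[X_iX_i^\top]$ and take $Z\sim N(0,\Sigma_n)$. The statistics to be compared are
\[
T_n(a)=\max_{j\le d}\Big\{\frac1{\sqrt n}\sum_{i=1}^nX_{ij}+a_j\Big\},
\qquad
T_n^G(a)=\max_{j\le d}(Z_j+a_j),
\qquad a\in\R^d.
\]
The Gaussian critical value is $c^G_{n,1-\alpha}(a)=\inf\{t:\PP\{T_n^G(a)\le t\}\ge1-\alpha\}$. Our aim is to reprove the following result.

\begin{theorem}[{\citealp[Theorem~1]{GZ}}]\label{thm:GZ}
Let Assumptions~\ref{as:tail} and~\ref{as:var} hold. For all $a\in\R^d$ and $\alpha\in(0,1)$,
\[
\big|\PP\{T_n(a)>c^G_{n,1-\alpha}(a)\}-\alpha\big|
\le C_b\min\Big\{1,\Big(\frac{B_n^2}{n}\Big)^{1/3}\{\log(2dn)\}^{7/3}+\frac{B_n}{\sqrt n}\{\log(2dn)\}^{5/2}\Big\},
\]
where $C_b$ depends on $b$ alone.
\end{theorem}

We obtain it from a stronger estimate.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:tail} and~\ref{as:var} hold. With an absolute constant $C$,
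\[
\rho:=\sup_{a\in\R^d,\,t\in\R}\big|\PP\{T_n(a)\le t\}-\PP\{T_n^G(a)\le t\}\big|
\le\frac{CB_n}{b\sqrt n}\{\log(2dn)\}^{5/2}\log(2n).
\]
\end{theorem}

In both theorems the summands may have different laws and $\Sigma_n$ may be singular.

The rate in Theorem~\ref{thm:main} is not new. \citet{LM} reached $n^{-1/2}$, up to logarithms, for i.i.d.\ sub-Gaussian vectors. \citet[Corollary~2]{CCKK26} did so under the present assumptions, with better logarithmic factors than ours, and \citet{HC} found the optimal bound for bounded summands. Part of the length of the last two papers is spent on those logarithms. All these proofs, however, also need a geometric estimate for the curvature of a smoothed rectangle probability near the boundary. We show that this estimate can be dispensed with. Table~\ref{tab:proofs} compares the arguments, following the outlines given by their authors. Appendix~\ref{app:lit} records which of our steps come from earlier work.

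\begin{table}[tbp]
\centering
\caption{Proofs of Gaussian approximation at rates faster than $n^{-1/4}$ under unrestricted covariance. Rates ignore logarithms and treat $B_n$ as fixed.}
\label{tab:proofs}
\small
\begin{tabular}{P{3.1cm}P{4.9cm}P{5.3cm}c}
\toprule
Proof & Control of boundary curvature & Comparison scheme & Rate\\
\midrule
\citet{GZ} & Integrals over facets and ridges & Two paths; expansions to order $\log n$ & $n^{-1/3}$\\[3pt]
\citet{LM} & Facet and ridge lemmas of Gao and Zhang & One path; a Helffer--Sj\"ostrand-type formula; induction on $n$ (i.i.d.) & $n^{-1/2}$\\[3pt]
\citet{CCKK26} & Thin-layer bounds on threshold derivatives; Gaussian matrix estimates & A Slepian step, then a dropout path; third- and fourth-order terms & $n^{-1/2}$\\[3pt]
\citet{HC} & Estimates on intersections of two faces & Dropout path; a variational identity; an implicit entropy correction & $n^{-1/2}$\\[3pt]
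This paper & Convexity in one real variable & One path; a geometric series & $n^{-1/2}$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Contributions.}
Let $M$ be the log-sum-exp function, $\pi_0,\ldots,\pi_d$ its softmax weights, and $q$ the trace of its Hessian against the covariance matrix. The proof has three ingredients.
\begin{itemize}
\item The boundary of an orthant is described by the products $\pi_0\pi_k$. We enlarge this family to all products $\pi_j\pi_k$, weighted so that they add up to $q$. After Gaussian smoothing, the required bound on the Laplacian of $q$ says exactly that $\sigma\mapsto\E M(x+\sigma G)$ is convex.
\item A translate of $\pi_0$ is a geometric series in the untranslated weights, and every monomial in this series is log-concave. This handles the leave-one-out shift in Stein's method at once.
\item Stein's identity, applied to $M$, bounds the mean of $q$ along the whole path. No separate anti-concentration theorem is needed.
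\end{itemize}

\paragraph{Organization.}
Section~\ref{sec:pre} rescales and truncates the summands, and Section~\ref{sec:smooth} passes to a smooth test function. Section~\ref{sec:path} contains the main argument. Section~\ref{sec:final} deduces both theorems. The appendices review the literature and prove the routine supporting statements.

\paragraph{Notations.}
Throughout, $L=\log(2dn)$ and $C$ is an absolute constant that may change between occurrences. Inequalities between vectors are coordinatewise, and $\one=(1,\ldots,1)^\top$. Every $x\in\R^d$ is given a dummy coordinate $x_0=0$. We write $D^2h(x)[y,y]=y^\top\nabla^2h(x)y$.

\section{Preprocessing}\label{sec:pre}

We absorb the smoothing parameter into the data. Set
\begin{equation}\label{eq:beta}
\beta=\frac{b\sqrt n}{40B_nL},
\qquad
Y_{ij}=\frac{\beta X_{ij}}{\sigma_j\sqrt n},
\qquad
\bar S=\sum_{i=1}^nY_i,
\qquad
\bar G\sim N(0,\operatorname{Cov}\bar S).
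\end{equation}
Each coordinate of $\bar S$ has variance $\beta^2$, and $\E\exp(40L|Y_{ij}|)\le2$. Rescaling coordinates preserves the class of orthants, so
\[
\rho=\sup_{a\in\R^d}|\PP(\bar S+a\le0)-\PP(\bar G+a\le0)|.
\]

If $\beta<4L$, then $B_nL^{5/2}/(b\sqrt n)>\sqrt L/160$ and Theorem~\ref{thm:main} is trivial. We therefore assume $\beta\ge4L$. The inequality $t^2\le e^t-1$ for $t\ge0$ gives $b\le B_n$, and hence $\beta\le\sqrt n/(40L)$. This forces $n\ge2$, so from now on
\begin{equation}\label{eq:regime}
L\ge1,\qquad 4L\le\beta\le\sqrt n/4.
\end{equation}

Now truncate each coordinate and recenter:
\[
\xi_{ij}=Y_{ij}1_{\{|Y_{ij}|\le1/10\}}-\E\big[Y_{ij}1_{\{|Y_{ij}|\le1/10\}}\big],
\qquad
S=\sum_{i=1}^n\xi_i,
\qquad
\Sigma=\operatorname{Cov}S,
\qquad
G\sim N(0,\Sigma).
\]
The vectors $\xi_i$ are independent and centered, and $\|\xi_i\|_\infty\le1/5$.

\begin{lemma}\label{lem:pre}
The following hold.
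\begin{enumerate}
\item[(i)] If $h$ is $1$-Lipschitz for $\|\cdot\|_\infty$, then $|\E h(\bar S)-\E h(S)|$ and $|\E h(\bar G)-\E h(G)|$ are at most $n^{-1/2}$.
\item[(ii)] $\beta/2\le\Sigma_{jj}^{1/2}\le2\beta$ for all $j\le d$.
\item[(iii)] $\E\|S\|_\infty$ and $\E\|G\|_\infty$ are at most $5\beta\sqrt L$.
\end{enumerate}
\end{lemma}

Appendix~\ref{app:pre} contains the proof.

\section{Softmax approximation of orthant probabilities}\label{sec:smooth}

For $x\in\R^d$, with $x_0=0$, define
\[
M(x)=\log\sum_{j=0}^de^{x_j},
\qquad
\pi_j(x)=e^{x_j-M(x)},\quad j=0,\ldots,d.
\]
The weights $\pi_j$ are positive and sum to one. Since $\partial_k\pi_j=\pi_j(1_{\{j=k\}}-\pi_k)$, all their derivatives are bounded, which justifies every differentiation under an expectation below. We have $\nabla M=(\pi_1,\ldots,\pi_d)^\top$, so $\|\nabla M\|_1\le1$. Also $\|\nabla\pi_0\|_1=\pi_0(1-\pi_0)\le1$. Direct computation gives
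\begin{equation}\label{eq:softmax}
D^2M(x)[y,y]=\sum_{0\le j<k\le d}\pi_j(x)\pi_k(x)(y_j-y_k)^2,
\qquad
\pi_j(x+v)=\frac{\pi_j(x)e^{v_j}}{\sum_{k=0}^d\pi_k(x)e^{v_k}}.
\end{equation}
In particular, $M$ is convex and each $\pi_j$ is log-concave.

For a smooth function $h$, put
\[
\Lap h(x)=\operatorname{tr}\{\Sigma\nabla^2h(x)\}=\sum_{i=1}^n\E D^2h(x)[\xi_i,\xi_i],
\qquad
P_sh(x)=\E h(x+\sqrt s\,G).
\]
If the first two derivatives of $h$ are bounded, Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
\frac{d}{d\sigma}P_{\sigma^2}h(x)=\E[G^\top\nabla h(x+\sigma G)]=\sigma P_{\sigma^2}\Lap h(x).
\end{equation}
The central object of the proof is
\begin{equation}\label{eq:q}
q:=\Lap M=\sum_{0\le j<k\le d}c_{jk}\pi_j\pi_k,
\qquad
c_{jk}:=\operatorname{Var}(G_j-G_k).
\end{equation}
By Lemma~\ref{lem:pre}(ii) and Eq.~\eqref{eq:regime},
\begin{equation}\label{eq:c}
c_{0k}\ge\beta^2/4\quad(1\le k\le d),
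\qquad
0\le c_{jk}\le16\beta^2\le n\quad(0\le j,k\le d).
\end{equation}
No lower bound on the other $c_{jk}$ is used, which is why $\Sigma$ may be singular.

The weight $\pi_0$ serves as a smooth version of the indicator of $\{x\le0\}$.

\begin{proposition}\label{prop:smooth}
Let $\varepsilon=\sup_{a\in\R^d}|\E\pi_0(S+a)-\E\pi_0(G+a)|$. Then $\rho\le2\varepsilon+CL^{3/2}/\beta$.
\end{proposition}

This is the usual sandwich argument, and it is written out in Appendix~\ref{app:smooth}. It remains to bound $\varepsilon$.

\section{Smooth comparison along a single path}\label{sec:path}

Fix $a\in\R^d$. Let $(\xi_i')_{i\le n}$ be a copy of $(\xi_i)_{i\le n}$ and let $\theta$ be uniform on $[0,1]$. Take $(\xi_i)$, $(\xi_i')$, $\theta$ and $G$ to be independent. For $s\in[0,1]$, set
\[
S_s=a+\sqrt{1-s}\,S+\sqrt s\,G,
\qquad
v_i=\sqrt{1-s}\,(\theta\xi_i'-\xi_i),
\]
and note that $\|v_i\|_\infty\le2/5$. We use Stein's identity in the following form, verified in Appendix~\ref{app:path}.

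\begin{lemma}\label{lem:stein}
If $h$ is smooth with bounded first and second derivatives, then
\begin{align*}
\E[S^\top\nabla h(S_s)]&=\sqrt{1-s}\,\sum_{i=1}^n\E D^2h(S_s+v_i)[\xi_i',\xi_i'],\\
\E[G^\top\nabla h(S_s)]&=\sqrt s\,\sum_{i=1}^n\E D^2h(S_s)[\xi_i',\xi_i']=\sqrt s\,\E\Lap h(S_s).
\end{align*}
\end{lemma}

\subsection{Mean curvature along the path}

\begin{proposition}\label{prop:mean}
For all $s\in[0,1]$, $\E q(S_s)\le50\beta\sqrt L$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
If $\|v\|_\infty\le2/5$, Eq.~\eqref{eq:softmax} gives $\pi_j(x+v)\ge e^{-4/5}\pi_j(x)$ for every $j$. Since $e^{-8/5}>1/5$, it follows that $\nabla^2M(x+v)\succeq\frac15\nabla^2M(x)$. Lemma~\ref{lem:stein} with $h=M$ now yields
\[
\E[(S_s-a)^\top\nabla M(S_s)]\ge\frac{1-s}5\,\E q(S_s)+s\,\E q(S_s)\ge\frac15\,\E q(S_s).
\]
Because $\|\nabla M\|_1\le1$, the left side is at most $\E\|S\|_\infty+\E\|G\|_\infty\le10\beta\sqrt L$.
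\end{proof}

\subsection{Hessian increments of the smoothed test function}

The interpolation error will be governed by
\[
\omega_s(x,y)=\sup_{\|v\|_\infty\le2/5}\big|D^2P_s\pi_0(x+v)[y,y]-D^2P_s\pi_0(x)[y,y]\big|.
\]

\begin{proposition}\label{prop:key}
For all $s\in(0,1]$ and $x\in\R^d$,
\[
\sum_{i=1}^n\E\,\omega_s(x,\xi_i)\le\frac{144L}{\beta^2s}\{P_sq(x)+1\}.
\]
\end{proposition}

The proof uses the following consequence of log-concavity, derived in Appendix~\ref{app:path}. It bounds absolute values of second derivatives by an entropy term and a term that is \emph{linear} in the function.

\begin{lemma}\label{lem:logconcave}
Let $g:\R^d\to(0,1]$ be smooth and log-concave with bounded derivatives, and let $w=P_sg$ with $s>0$. Then, at every $x\in\R^d$,
\[
\sum_{i=1}^n\E\big|D^2w(x)[\xi_i,\xi_i]\big|\le\frac4s\,w(x)\log\frac1{w(x)}-\Lap w(x).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
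For $m\ge1$ and $J=(j_0,\ldots,j_m)\in\mathcal J_m:=\{0,\ldots,d\}^{m+1}$, put
\[
w_J=P_s(\pi_{j_0}\cdots\pi_{j_m}),
\qquad
c_J=c_{j_0j_1}.
\]
The indices $j_2,\ldots,j_m$ sum out because $\sum_j\pi_j=1$. Thus Eq.~\eqref{eq:q} gives, for every $m$,
\begin{equation}\label{eq:sum}
\sum_{J\in\mathcal J_m}c_Jw_J=2P_sq.
\end{equation}

\emph{Step 1: a geometric series.}
Fix $v$ with $\|v\|_\infty\le2/5$ and let $u=\sum_{j=1}^d(1-e^{v_j})\pi_j$. Each coefficient satisfies $|1-e^{v_j}|\le1/2$, so $|u|\le1/2$. By Eq.~\eqref{eq:softmax},
\[
\pi_0(x+v)-\pi_0(x)=\frac{\pi_0(x)}{1-u(x)}-\pi_0(x)=\sum_{m\ge1}\pi_0(x)u(x)^m.
\]
The first two derivatives of the $m$th term are $O(m^22^{-m})$ uniformly in $x$, so we may apply $D^2P_s$ term by term. Expanding $\pi_0u^m$ produces the products $\pi_0\pi_{j_1}\cdots\pi_{j_m}$ with $j_1,\ldots,j_m\ge1$, each with a coefficient of modulus at most $2^{-m}$. For these tuples $c_J\ge\beta^2/4$ by Eq.~\eqref{eq:c}. Including all the other tuples only increases the bound, and so
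\begin{equation}\label{eq:series}
\omega_s(x,y)\le\frac4{\beta^2}\sum_{m\ge1}2^{-m}\sum_{J\in\mathcal J_m}c_J\big|D^2w_J(x)[y,y]\big|.
\end{equation}

\emph{Step 2: log-concavity.}
Lemma~\ref{lem:logconcave} applies to each product $\pi_{j_0}\cdots\pi_{j_m}$. Summing with the weights $c_J$ and using Eq.~\eqref{eq:sum}, we obtain, at the point $x$,
\begin{equation}\label{eq:two}
\sum_{J\in\mathcal J_m}c_J\sum_{i=1}^n\E\big|D^2w_J[\xi_i,\xi_i]\big|
\le\frac4s\sum_{J\in\mathcal J_m}c_Jw_J\log\frac1{w_J}-2\Lap P_sq.
\end{equation}
For $w>0$ and real $t$, we have $w\log(1/w)\le tw+e^{-t}$, because $\log(e^{-t}/w)\le e^{-t}/w$. Take $t=2mL$. By Eq.~\eqref{eq:c}, $\sum_Jc_J\le n(d+1)^{m+1}\le(2dn)^{2m}=e^t$. Therefore
\begin{equation}\label{eq:entropy}
\sum_{J\in\mathcal J_m}c_Jw_J\log\frac1{w_J}\le4mL\,P_sq+1.
\end{equation}

\emph{Step 3: convexity in the Gaussian scale.}
Since $M$ is convex, so is $\phi(\sigma)=\E M(x+\sigma G)$. Two applications of Eq.~\eqref{eq:ibp} give
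\[
\phi'(\sigma)=\sigma P_{\sigma^2}q(x),
\qquad
\phi''(\sigma)=P_{\sigma^2}q(x)+\sigma^2\Lap P_{\sigma^2}q(x).
\]
The inequality $\phi''(\sqrt s)\ge0$ is thus
\begin{equation}\label{eq:convex}
-\Lap P_sq(x)\le\frac{P_sq(x)}s.
\end{equation}

By Eqs.~\eqref{eq:entropy} and~\eqref{eq:convex}, the right side of Eq.~\eqref{eq:two} is at most $18mL\{P_sq(x)+1\}/s$. Substitute this into Eq.~\eqref{eq:series} and use $\sum_{m\ge1}m2^{-m}=2$.
\end{proof}

\subsection{Integration from $S$ to $G$}

\begin{proposition}\label{prop:compare}
For all $a\in\R^d$, $|\E\pi_0(S+a)-\E\pi_0(G+a)|\le CL^{3/2}\beta^{-1}\log\beta$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
The function $\Psi(s)=\E\pi_0(S_s)$ is continuous on $[0,1]$, and we must bound $|\Psi(1)-\Psi(0)|$. For $0<s<1$, Lemma~\ref{lem:stein} gives
\[
\Psi'(s)=\frac{\E[G^\top\nabla\pi_0(S_s)]}{2\sqrt s}-\frac{\E[S^\top\nabla\pi_0(S_s)]}{2\sqrt{1-s}}
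=\frac12\sum_{i=1}^n\E\big\{D^2\pi_0(S_s)-D^2\pi_0(S_s+v_i)\big\}[\xi_i',\xi_i'].
\]
Write $V=a+\sqrt{1-s}\,S$. Integrating out $G$, which is independent of $(V,v_i,\xi_i')$, shows that the $i$th term has modulus at most $\E\,\omega_s(V,\xi_i')$. Now $\xi_i'$ is independent of $V$, and $\E P_sq(V)=\E q(S_s)$. Proposition~\ref{prop:key}, applied conditionally on $V$, and Proposition~\ref{prop:mean} therefore give
\[
|\Psi'(s)|\le\frac{72L}{\beta^2s}\{\E q(S_s)+1\}\le\frac{CL^{3/2}}{\beta s}.
\]
Integrating over $[\beta^{-4},1]$ yields $CL^{3/2}\beta^{-1}\log\beta$. For the initial interval, we use the Lipschitz property of $\pi_0$, the inequality $1-\sqrt{1-s}\le\sqrt s$, and Lemma~\ref{lem:pre}(iii):
\[
|\Psi(\beta^{-4})-\Psi(0)|\le\beta^{-2}(\E\|S\|_\infty+\E\|G\|_\infty)\le10\sqrt L/\beta.
\]
Since $L\ge1$ and $\beta\ge4$, the claim follows.
\end{proof}

\section{Final bounds}\label{sec:final}

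\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:smooth} and~\ref{prop:compare} give $\rho\le CL^{3/2}\beta^{-1}\log\beta$. Insert the value of $\beta$ from Eq.~\eqref{eq:beta}, and note that $\log\beta\le\log(2n)$ by Eq.~\eqref{eq:regime}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GZ}]
Each $Z_j$ has positive variance, so $\PP\{T_n^G(a)=t\}\le\sum_j\PP(Z_j+a_j=t)=0$ for all $t$. Hence $\PP\{T_n^G(a)>c^G_{n,1-\alpha}(a)\}=\alpha$, and the left side in Theorem~\ref{thm:GZ} is at most $\rho$. Put $r=B_nL^{7/2}/\sqrt n$. Since $\log(2n)\le L$ and $\rho\le1$, Theorem~\ref{thm:main} gives
\[
\rho\le\max\{1,C/b\}\min\{1,r\}\le\max\{1,C/b\}\min\{1,r^{2/3}\}.
\]
Finally, $r^{2/3}=(B_n^2/n)^{1/3}L^{7/3}$ is the first of the two terms in Theorem~\ref{thm:GZ}.
\end{proof}

\section{Discussion}\label{sec:discussion}

Applying Theorem~\ref{thm:main} to the vectors $(X_i,-X_i)\in\R^{2d}$ gives the same bound over closed rectangles, and monotone limits extend it to all axis-aligned rectangles. Two questions are left open here. The first concerns the factor $\log(2n)$, which comes from integrating $1/s$. \citet{HC} remove the corresponding factor for bounded summands, and we do not know whether Eq.~\eqref{eq:convex} leads to a short proof of their optimal bound. The second is whether the same inequality simplifies the bootstrap results of \citet{LM}.

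\appendix

\section{Literature}\label{app:lit}

With no condition on correlations, the power of $n$ improved from $1/8$ \citep{CCK13} to $1/6$ \citep{CCK17} and then to $1/4$ \citep{CCKK22}. The power $1/2$ was available under nondegenerate covariance; see \citet{CCK23} and \citet{AL}. The four papers in Table~\ref{tab:proofs} went beyond $1/4$ without such a condition.

Several of our steps are borrowed. The combination of softmax smoothing, Slepian interpolation and Stein's leave-one-out expansion is that of \citet{CCK13}, who also use the stability of the weights under bounded shifts. The pairwise formula in Eq.~\eqref{eq:q} appears in \citet{Chatterjee}. The test function $\pi_0$ is the one used by \citet{GZ}, \citet{CCKK26} and \citet{HC}. Proposition~\ref{prop:mean} belongs to the concentration-inequality approach within Stein's method \citep{CGS}. Direct boundary estimates for non-Gaussian sums, which make induction unnecessary, are already in \citet{AL}, \citet{CCKK26} and \citet{HC}. Our version keeps the terms of $q$ with $j,k\ge1$ as well as the boundary terms.

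The idea of controlling Hessians by log-concavity and entropy, with no dependence on the rank, comes from \citet{GZ}, who apply it to convex cells representing products of softmax weights. The splitting in Eq.~\eqref{eq:split} below underlies the facet sensitivity of \citet{LM} and appears in \citet[Eqs.~(2.1)--(2.2)]{HC}. The bound on the tilted mean in the same proof is the Gaussian form of the level-one inequality; see \citet{Talagrand}.

The closest argument is that of \citet{HC}. After this splitting, they must control the Laplacian of the smoothed sum $\sum_{k\ge1}\pi_0\pi_k$, which leads to intersections of pairs of faces. They compare Hessians at nearby points by a variational identity. Here the first task is handled by completing the sum to $q$ and applying Eq.~\eqref{eq:convex}, and the second by Eq.~\eqref{eq:series}, a closed-form substitute for the high-order expansions of \citet{GZ}. To our knowledge these two steps are new in this problem.

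\section{Supporting results for Section~\ref{sec:pre}}\label{app:pre}

\begin{proof}[Proof of Lemma~\ref{lem:pre}]
For $t>1/10$ we have $t^2\le e^{20Lt}\le e^{-2L}e^{40Lt}$. The variable $Y_{ij}-\xi_{ij}$ is the centered version of $Y_{ij}1_{\{|Y_{ij}|>1/10\}}$, so independence gives
\[
\E\|\bar S-S\|_2^2\le\sum_{i,j}\E\big[Y_{ij}^21_{\{|Y_{ij}|>1/10\}}\big]\le2dn\,e^{-2L}\le1/n.
\]
Realize $(\bar G,G)$ as a centered Gaussian vector with the covariance of $(\bar S,S)$. Then $\E\|\bar G-G\|_2^2\le1/n$ too, and (i) follows. The triangle inequality in $L^2(\PP)$ gives $|\Sigma_{jj}^{1/2}-\beta|\le1$, which implies (ii) because $\beta\ge4$.

For (iii), let $\lambda=\sqrt L/\beta\le1$. Since $e^t\le1+t+t^2$ for $|t|\le1$, we have $\E e^{\pm\lambda S_j}\le e^{\lambda^2\Sigma_{jj}}\le e^{4L}$, where $S_j$ denotes the $j$th coordinate of $S$. The same bound holds for $G_j$. By Jensen's inequality, both expected maxima are at most $\lambda^{-1}\log(2de^{4L})\le5\beta\sqrt L$.
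\end{proof}

\section{Supporting results for Section~\ref{sec:smooth}}\label{app:smooth}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
If $x\le0$, then $\pi_0(x-L\one)\ge1-de^{-L}$. Otherwise $\pi_0(x+L\one)\le e^{-L}$. As $de^{-L}\le1/n$, every $x$ satisfies
\[
\pi_0(x+L\one)-1/n\le1_{\{x\le0\}}\le\pi_0(x-L\one)+1/n.
\]
By Lemma~\ref{lem:pre}(i), both $\PP(\bar S+a\le0)$ and $\PP(\bar G+a\le0)$ therefore lie within $\varepsilon+2n^{-1/2}$ of the interval with endpoints $\E\pi_0(G+a\pm L\one)$. The length of this interval is
\[
\int_{-L}^L\E\big[\{\pi_0(1-\pi_0)\}(G+a+t\one)\big]\,dt.
\]
Eqs.~\eqref{eq:q} and~\eqref{eq:c} give $\pi_0(1-\pi_0)\le4q/\beta^2$. For any $x$, Eq.~\eqref{eq:ibp} and Lemma~\ref{lem:pre}(iii) give $\E q(G+x)=\E[G^\top\nabla M(G+x)]\le5\beta\sqrt L$. The length is thus at most $40L^{3/2}/\beta$. Since $n^{-1/2}\le1/\beta$, the proposition follows.
\end{proof}

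\section{Supporting results for Section~\ref{sec:path}}\label{app:path}

\begin{proof}[Proof of Lemma~\ref{lem:stein}]
The second identity follows from Eq.~\eqref{eq:ibp}, conditionally on $S$, and the independence of $\xi_i'$ and $S_s$. For the first, write $\tau=\sqrt{1-s}$ and $R_i=S_s-\tau\xi_i$. The vector $R_i$ is independent of $(\xi_i,\xi_i',\theta)$ and $\xi_i'$ is centered, so
\[
\E[\xi_i^\top\nabla h(S_s)]
=\E\big[(\xi_i')^\top\{\nabla h(R_i+\tau\xi_i')-\nabla h(R_i)\}\big]
=\tau\,\E D^2h(R_i+\tau\theta\xi_i')[\xi_i',\xi_i'].
\]
Now note that $R_i+\tau\theta\xi_i'=S_s+v_i$, and sum over $i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:logconcave}]
The theorem of \citet{Prekopa} states that if $F:\R^d\times\R^k\to[0,\infty)$ is log-concave, then so is $x\mapsto\int F(x,z)\,dz$. Write $G=\Sigma^{1/2}N$ with $N$ standard normal in $\R^d$. Taking $F(x,z)=g(x+\sqrt s\,\Sigma^{1/2}z)e^{-\|z\|_2^2/2}$ shows that $w$ is log-concave, that is, $D^2w[y,y]\le(y^\top\nabla w)^2/w$. If $\gamma\le\kappa$ and $\kappa\ge0$, then $|\gamma|\le2\kappa-\gamma$. Hence
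\begin{equation}\label{eq:split}
\sum_{i=1}^n\E\big|D^2w[\xi_i,\xi_i]\big|\le\frac{2\,\nabla w^\top\Sigma\nabla w}{w}-\Lap w.
\end{equation}
Let $\mu=\E[Ng(x+\sqrt s\,G)]/w(x)$ be the mean of $N$ under the probability measure with density $g(x+\sqrt s\,G)/w(x)$. Gaussian integration by parts gives $w\mu=\sqrt s\,\Sigma^{1/2}\nabla w$, so the first term on the right of Eq.~\eqref{eq:split} equals $2w\|\mu\|_2^2/s$. By Jensen's inequality under the same measure, and because $g\le1$,
\[
e^{\|\mu\|_2^2}\le\frac{\E[e^{\mu^\top N}g(x+\sqrt s\,G)]}{w}\le\frac{e^{\|\mu\|_2^2/2}}{w}.
\]
Thus $\|\mu\|_2^2\le2\log(1/w)$, which completes the proof.
\end{proof}

\end{document}
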